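\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\law}{\mathcal L}

\title{A Nonparametric Factor Approach to Spatiotemporal Causal Inference with Feedback and Unrestricted Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Latent factor models can correct for unmeasured confounders that are irregular in space and time. The identification theory of Wu and Franks for such models is linear and Gaussian, excludes treatment--confounder feedback, and requires limits on interference. We show that none of these restrictions is needed when the confounder depends on the past. We assume a nonlinear factor model for the outcomes, with additive noise whose law and local dependence structure are unknown. Exposures may be of any type and may affect every unit. Our substitute confounder is the conditional law of the observed past given the current exposures and noise-free outcomes, which is identified from a fixed number of units. It yields a necessary and sufficient condition, on the observed distribution, for identification of single-period effects. The effects of all dynamic regimes are identified whenever different values of the confounder imply different laws for the past. The confounder may be non-Markov and may respond to all earlier exposures, and no complete proxy is required. We also bound the error of an estimator consisting of two ordinary regressions.
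\end{abstract}

\section{Introduction}

Weather, economic conditions and regional policy influence both the exposures and the outcomes in a spatial panel, and they are rarely measured in full. Adjusting for location removes confounders that are functions of location \citep{gilbert}. Factor models offer another route, because a confounder shared by many units leaves a trace in their dependence however irregularly it varies \citep{bai,wu}. Two features of applications complicate this route. Exposures spill over to places and periods that the analyst cannot list in advance. Exposures may also change later confounders, which then drive later exposures \citep{robins}.

\citet{wu} take exposures and outcomes to be linear in Gaussian confounders drawn independently in each period. Causal effects are then determined up to a rotation of the factors, and known limits on interference fix the rotation. They leave nonlinear confounding, non-Gaussian confounding and feedback open. Related work shows where the difficulty lies. A factor model for the treatments, as in \citet{wangblei} and \citet{bica}, does not by itself identify their effects \citep{damour}. Conditionally independent outcomes can identify effects nonparametrically, but \citet{zhou} need an ordering of the confounder's values that is preserved across treatment levels.

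Most other nonparametric results require a \emph{complete} proxy, meaning that no nonzero function of the confounder has conditional mean zero given the proxy. Examples include proximal inference and its longitudinal extension \citep{miao18,ying}, auxiliary variables for multiple treatments \citep{miao23}, latent Markov models \citep{hushum}, and triple or single proxies \citep{deaner,xu,vollmer}. A complete proxy must be about as rich as the confounder. Using one typically means solving an ill-posed integral equation, and completeness is in general untestable \citep{canay}.

Our approach draws on three earlier ideas. The first is control outcome calibration, which regresses a pre-exposure variable on the outcome and the exposure \citep{coca,park}. \citet{xu} extend it to nonlinear noiseless outcomes under completeness, and \citet{nagasawa} uses the conditional law of a proxy as a control variable. The second is deconvolution with unknown noise \citep{gll}, which \citet{halva} combine with temporal dependence to identify independent components. The third is the requirement of \citet{huschennach} that distinct latent values give distinct conditional laws. In their work it accompanies two completeness conditions.

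\subsection{Contribution}

We determine when a nonlinear factor model for the outcomes identifies causal effects with no model for the exposures and no limit on interference. Theorem~\ref{thm:one} gives a necessary and sufficient condition for single-period effects. Its main case is that the past \emph{separates} the confounder: different values of the confounder imply different laws for the observed history. Separation is much weaker than completeness. One binary variable can separate a continuous confounder, and any nonzero autoregressive coefficient suffices in the model of Section~\ref{sec:examples}. Within our model, the observed distribution determines whether separation holds.

Theorem~\ref{thm:dyn} shows that separation identifies every dynamic regime under arbitrary non-Markov treatment--confounder feedback. To our knowledge, it is the first such result for a continuous hidden confounder that needs no complete excluded proxy, rank invariance or limit on interference. For confounders that the past does not separate, the same theorem gives identification under sparse interference on an unknown network. Theorem~\ref{thm:est} shows that single-period estimation can be reduced to regression.

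\section{Problem Setup}

We observe $N$ units over periods $t=1,\dots,T$, after collecting baseline data $H_1$. The baseline may include covariates and any earlier exposures and outcomes. In period $t$, the exposures of all units form $D_t\in\mathcal D$ and their outcomes form $Y_t\in\R^N$. The observed history is $H_t=(H_1,D_{1:t-1},Y_{1:t-1})$, and $U_t$ is the unmeasured confounder. We fix a reference probability measure $\lambda$ on $\mathcal D$ that is not a point mass. Exposures may therefore be binary, continuous or mixed.

The analyst specifies two summaries of the history. The first, $C_t$, is a known function of $(H_1,D_{1:t-1})$ and collects the variables that may affect outcomes directly. It may be the entire exposure history. The second, $X_t$, is a known function of $H_t$ that includes $C_t$ and collects the variables that may affect exposures directly. It may contain past outcomes. In the first period we take $X_1=C_1$.

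A \emph{regime} $\omega$ draws each $D_t$ from a density $\omega_t(\cdot\mid H_t)$ with respect to $\lambda$ and leaves all other mechanisms unchanged. We write $P_\omega$ for the resulting law of $H_{T+1}$. These laws determine direct, spillover, lagged and total effects. For continuous exposures, they determine dose--response curves almost everywhere.

All variables take values in standard Borel spaces, and $\law$ denotes a law. We say that one variable is a \emph{function} of another if it almost surely equals a Borel function of it. A quantity is \emph{identified} if all models that satisfy our assumptions and give the same law to $H_{T+1}$ agree on it. That law can be learned from replicated panels or from one stationary ergodic series.

\section{Factor Confounding with Feedback}

We state the model in Section~\ref{sec:model}. Sections~\ref{sec:one} and~\ref{sec:dyn} treat identification for one period and for dynamic regimes, and Section~\ref{sec:est} treats estimation. Proofs are in the Appendix.

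\subsection{Model Specification}\label{sec:model}

\begin{assumption}[Dynamic factor confounding]\label{asm:model}
In each period, conditionally on everything generated earlier,
\begin{align}
U_t&\sim P_t(\cdot\mid H_1,U_{1:t-1},D_{1:t-1}),\label{eq:U}\\
D_t&\sim \pi_t(d\mid U_t,X_t)\,\lambda(\mathrm dd),\qquad \pi_t>0,\label{eq:D}\\
Y_t&=W_t+\varepsilon_t,\qquad W_t=g_t(U_t,D_t,C_t),\qquad \varepsilon_t\sim Q_t(\cdot\mid D_t,C_t),\label{eq:Y}
\end{align}
where $Q_t$ has mean zero. The space containing $U_t$ and the objects $P_t,\pi_t,g_t,Q_t$ are unknown.
\end{assumption}

We call $W_t$ the \emph{signal}. Every coordinate of the signal may depend on every exposure and may interact with the confounder. Equation~\eqref{eq:U} permits arbitrary memory and arbitrary feedback from exposures. The substantive exclusion is that the history outside $X_t$ acts on period $t$ only through $U_t$. Earlier periods can be absorbed into the baseline, since integrating out their confounders preserves the form of \eqref{eq:U}--\eqref{eq:Y}.

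A graph on the units is a \emph{dependency graph} for a random vector if the subvectors on any two disjoint sets with no edge between them are independent. A vector $W$ is \emph{sub-Gaussian} if $\E e^{b|W|^2}<\infty$ for some $b>0$.

\begin{assumption}[Shared confounding]\label{asm:shared}
There are known integers $m\ge1$ and $\Delta\ge0$, with $N\ge 2m(2\Delta+1)+1$, such that for every $t$:
\begin{enumerate}
\item[(a)] for every set $A$ of $m$ units, $U_t$ is a function of $(W_{A,t},D_t,C_t)$;
\item[(b)] for almost every $(d,c)$, $Q_t(\cdot\mid d,c)$ has an unknown dependency graph of maximum degree at most $\Delta$;
\item[(c)] for almost every $(d,c)$, the law of $W_t$ given $(D_t,C_t)=(d,c)$ is sub-Gaussian.
\end{enumerate}
\end{assumption}

Part (a) is the nonlinear form of a rank condition on loadings. In the model of \citet{wu}, the noise has independent coordinates, so $\Delta=0$, and (a) holds with $m=M$ if every $M$ rows of the $N\times M$ outcome loading matrix are linearly independent. This is stronger than the row-deletion condition of \citet{ar}, but it needs the same number $2M+1$ of units. When $\Delta=0$ one may take $m=\lfloor (N-1)/2\rfloor$, so the number of factors need not be known. Part (b) allows spatially correlated noise.

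\subsection{Identification of Single-Period Effects}\label{sec:one}

Our substitute confounder is the random probability measure
\begin{equation}
R_t=\law(H_t\mid W_t,D_t,X_t).
\end{equation}
It describes what the noise-free present reveals about the past. Write $\ell_t(u,x)=\law(H_t\mid U_t=u,X_t=x)$. We say that \emph{the past separates} $U_t$ if $U_t$ is a function of $(\ell_t(U_t,X_t),X_t)$. This holds whenever $u\mapsto\ell_t(u,x)$ is injective for almost every $x$.

\begin{proposition}[Substitute confounder]\label{prop:sub}
Under Assumptions~\ref{asm:model}--\ref{asm:shared}, the kernel $Q_t$ and the joint law of $(H_t,D_t,W_t,Y_t)$ are identified, and $R_t=\ell_t(U_t,X_t)$ almost surely. The past separates $U_t$ if and only if $W_t$ is a function of $(R_t,X_t,D_t)$. In particular, if separation holds in one model, it holds in every model with the same observed law.
\end{proposition}

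The signal reveals the confounder within each exposure level, but it does not say which values correspond across levels. This is the nonlinear counterpart of the rotation in \citet{wu}. The variable $R_t$ supplies the correspondence, because $\ell_t$ does not involve the exposure. The next theorem says exactly when this is enough.

\begin{theorem}[Necessary and sufficient condition]\label{thm:one}
Under Assumptions~\ref{asm:model}--\ref{asm:shared}, the following are equivalent.
\begin{enumerate}
\item[(i)] The law of $(H_1,D_1,Y_1)$ is identified under every regime.
\item[(ii)] The law of $Y_1$ is identified under every regime that ignores $H_1$.
\item[(iii)] Almost surely, $\law(W_1\mid R_1,X_1,D_1)$ is uniform on a finite set.
\end{enumerate}
When they hold, for every bounded $\varphi$,
\begin{equation}\label{eq:ipw}
\E_\omega\,\varphi(H_1,D_1,Y_1)=\E\left[\frac{\omega_1(D_1\mid H_1)}{p(D_1\mid R_1,X_1)}\,\varphi(H_1,D_1,Y_1)\right],
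\end{equation}
where $p$ is the conditional density of $D_1$ given $(R_1,X_1)$.
\end{theorem}

Separation is the case in which the finite set has one point. The other cases in (iii) require exact symmetry among the values that the past cannot distinguish. Any continuous component, or any asymmetry, destroys identification. The theorem assumes nothing about how the baseline arose. It therefore covers the current effect in any period under any earlier feedback, with lagged outcomes allowed in $C_1$.

For intuition, suppose that $W_i=\beta_iD+\gamma_iU$ with $U$ scalar, and that a past variable $Z$ has $\E[Z\mid U]=\alpha U$ with $\alpha\gamma_i\ne0$. Then $\E[Z\mid W_i,D]=\alpha(W_i-\beta_iD)/\gamma_i$. At a fixed signal, the exposure predicts the past only because it affects the outcome, and the ratio of the two coefficients reveals $\beta_i$.

\subsection{Identification of Dynamic Regimes}\label{sec:dyn}

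Multi-period effects depend on the joint law of the confounders over time. We cannot remove the noise from all periods at once, because noise in one period may change the exposures in the next. The proof works backward instead. It alternates between removing the noise in one period and reweighting so that the exposure in that period is randomized.

\begin{theorem}[Dynamic regimes]\label{thm:dyn}
Let Assumptions~\ref{asm:model}--\ref{asm:shared} hold, and suppose that each period $t$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] The past separates $U_t$.
\item[(b)] The space $\mathcal D$ and the measure $\lambda$ are finite products, and it is known that each coordinate of $D_t$ enters at most $k$ of the $N$ coordinates of $g_t$, where $2k+m\le N$. Which coordinates it enters need not be known.
\end{enumerate}
Then $P_\omega$ is identified for every regime $\omega$.
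\end{theorem}

Condition (a) leaves interference unrestricted in space and time. Condition (b) is a nonparametric analogue of the limited-interference result of \citet{wu}. It applies to serially independent confounders, and it allows each exposure to affect nearly half of the units when $m$ is small.

\subsection{Estimation}\label{sec:est}

Proposition~\ref{prop:sub} suggests replacing $R_1$ by a conditional mean. We drop the time index. Let $Z$ be a vector of baseline variables, such as lagged outcomes, and put $r=r(U,X)=\E[Z\mid U,X]$. Fix a unit $i$ and a set $J$ of other units such that $\varepsilon_J\indep\varepsilon_i\mid(D,X)$. To estimate $\theta=\E_\omega Y_i$ for a regime $\omega(d\mid X)$:
\begin{enumerate}
\item Regress $Z$ on $(Y_J,D,X)$, giving fitted values $\hat r$.
\item Regress $Y_i$ on $(\hat r,D,X)$, giving a function $\hat G$.
\item Average $\int\hat G(\hat r,d,X)\,\omega(d\mid X)\,\lambda(\mathrm dd)$ over the sample.
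\end{enumerate}
We treat the two fitted functions as fixed, as under sample splitting, and write $\hat\theta$ for the population version of the last average. The variables $Z$ and $Y_i$ and all fitted values are assumed square integrable.

\begin{theorem}[Reduction to regression]\label{thm:est}
Let Assumption~\ref{asm:model} hold with $\omega(d\mid x)\le\kappa\,\pi(d\mid u,x)$. Suppose that $g_i(u,d,x)=G(r(u,x),d,x)$, and that $G$ and $\hat G$ are $L$-Lipschitz in their first argument. Define
\begin{align*}
e_1^2&=\E\bigl|\hat r-\E[Z\mid Y_J,D,X]\bigr|^2,\qquad \delta^2=\E\bigl|r-\E[r\mid Y_J,D,X]\bigr|^2,\\
e_2^2&=\bigl[\E\{Y_i-\hat G(\hat r,D,X)\}^2-\E\{Y_i-G(\hat r,D,X)\}^2\bigr]_+ .
\end{align*}
Then
\[
|\hat\theta-\theta|\le(1+2\sqrt\kappa)\,L\sqrt{e_1^2+\delta^2}+\sqrt\kappa\,e_2 .
\]
Suppose further that $U\in[0,1]^M$, that $n=|J|\ge2$, and that the following hold with fixed positive constants: $r(\cdot,x)$ is Lipschitz; $\E[e^{s^\top\varepsilon_J}\mid D,X]\le e^{\sigma^2|s|^2/2}$ for all $s$; and
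\[
c_1|u-u'|\le n^{-1/2}|g_J(u,d,x)-g_J(u',d,x)|\le c_2|u-u'|.
\]
Then $\delta=O(\sqrt{\log n/n})$.
\end{theorem}

The condition on $G$ is a quantitative form of separation. The terms $e_1^2$ and $e_2^2$ are ordinary excess risks, and $\delta$ is the cost of using noisy outcomes in place of the signal. The error is linear in $e_1$, $e_2$ and $\delta$, with no factor for ill-posedness.

\section{Examples}\label{sec:examples}

\subsection{Persistent and Responsive Confounders}

\begin{proposition}[Sufficient conditions for separation]\label{prop:prim}
Let Assumptions~\ref{asm:model}--\ref{asm:shared} hold with $X_s=C_s$ for $s\le t$. Suppose that $U_t=a_t+w_t\in\R^M$, where $a_t$ is a function of $(H_1,U_{1:t-1},D_{1:t-1})$ and $w_t$ is independent of these variables with a bounded, continuous, positive density. The past separates $U_t$ if either
\begin{enumerate}
\item[(a)] $\law(a_t\mid C_t)$ almost surely has support $\R^M$; or
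\item[(b)] $w_t$ is Gaussian and $\law(a_t\mid C_t)$ is almost surely not carried by an affine hyperplane.
\end{enumerate}
\end{proposition}

Suppose that $U_t=\rho U_{t-1}+F_t(D_{1:t-1})+w_t$, with innovations as above, $\rho\neq0$ and $F_t$ arbitrary. Let $C_t=X_t$ be the entire exposure history. Given $C_t$, the variable $U_{t-1}$ has a positive density, so (a) holds for $t\ge2$. With one period used as the baseline, every regime is identified under arbitrary spillover and carryover. In the model of \citet{wu}, by contrast, $\rho=0$ and $F_t=0$. There $R_t$ is a function of $X_t$, and condition (iii) of Theorem~\ref{thm:one} fails. The ambiguity they find thus disappears under any nonzero persistence of this form.

Feedback can also be the source of identification. Let $U_t=\beta D_{t-1}+w_t$ with a single binary exposure, $\beta\ne0$, scalar Gaussian $w_t$, and constant $X_t$. Then (b) holds. The law of $U_t$ given the whole history takes only two values, so no function of the history is a complete proxy.

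When exposures respond to past outcomes, separation is easy to check in Gaussian systems. If $(H_t,U_t,X_t)$ is jointly Gaussian and $U_t$ is nondegenerate given $X_t$, then $\ell_t$ depends on $u$ only through its mean. Separation holds exactly when $\operatorname{Cov}(H_t,U_t\mid X_t)$ has full column rank.

\subsection{Confounders Driven by Outcomes}

Equation~\eqref{eq:U} does not let the confounder respond to outcome noise during the study. Theorem~\ref{thm:dyn} fails without this restriction. Let $T=2$, let $X_t$ be constant, and take
\[
U_1=H_1+w_1,\quad U_2=U_1+w_2,\quad D_t=U_t+\xi_t,\quad Y_{it}=U_t+\varepsilon_{it},
\]
where $H_1$ and all disturbances are independent standard normal variables. Exposures have no effect, and the past separates both confounders. Now draw $U_2$ instead from its conditional law given $H_2$, whose mean is $(H_1+D_1+\sum_iY_{i1})/(N+2)$. The observed law and separation are unchanged. Yet raising $D_1$ by one now raises the mean of every $Y_{i2}$ by $1/(N+2)$.

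\section{Discussion}

A factor model for the outcomes reveals a shared confounder within each exposure level. The past matches its values across levels, and for this it only needs to distinguish them. Together these facts identify dynamic causal effects under nonlinear confounding, feedback and unrestricted interference.

Several limitations remain. The exclusion in Assumption~\ref{asm:model} is a causal assumption, and we require additive outcome noise and sub-Gaussian signals. Confounders specific to one unit are not covered. Although the observed law determines whether separation holds, we have not constructed a test for it. The estimator covers one period, and its term $\delta$ need not vanish at fixed $N$. Its overlap constant $\kappa$ can also be large for regimes that change many exposures at once. Rates at fixed $N$, multi-period estimation and numerical evaluation remain to be studied.

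\appendix
\section{Proofs}

Tildes refer to a second model. We write $\mathsf u_t$ for a Borel map with $U_t=\mathsf u_t(W_t,D_t,C_t)$ almost surely, which exists by Assumption~\ref{asm:shared}(a). Because $\pi_t>0$,
\begin{equation}\label{eq:equiv}
\law(U_t,X_t,D_t)\ \text{and}\ \law(U_t,X_t)\otimes\lambda\ \text{have the same null sets.}
\end{equation}
By Fubini's theorem, an almost sure identity in $(U_t,X_t,D_t)$ therefore remains valid when $D_t$ is replaced by $\lambda$-almost any constant.

\subsection*{Two Deconvolution Lemmas}

Step 1 of the next proof follows \citet{gll}, whose theorem requires tails lighter than Gaussian. Steps 2 and 3 handle Gaussian tails and the unknown graph.

\begin{lemma}\label{lem:noise}
Let $N\ge2m(2\Delta+1)+1$. Consider independent vectors $W,\varepsilon\in\R^N$ such that $W$ is sub-Gaussian and is a function of any $m$ of its coordinates, and $\varepsilon$ has mean zero and a dependency graph of maximum degree at most $\Delta$. Among such pairs, the law of $W+\varepsilon$ determines the laws of $W$ and $\varepsilon$.
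\end{lemma}

\begin{proof}
Take two pairs with the same law for the sum. The union of their graphs has maximum degree at most $2\Delta$. Call a set \emph{free} if it contains no edge of the union. On a free set, both noise vectors have independent coordinates. Any set of at most $2m$ vertices, together with its neighbors, has fewer than $N$ elements. Hence every smaller free set extends to one of size $2m+1$. Fix a free set $S$ of that size.

\textbf{Step 1 (The signals differ by a Gaussian factor).}
Let $F$ be the characteristic function of $W_S$, with marginals $F_j$ and $F_B$, where $j\in S$ and $B=S\setminus\{j\}$. These functions are entire, and $F_j$ has order at most two. The characteristic function of $\varepsilon_S$ factorizes and is nonzero near the origin. Cancelling it gives
\begin{equation}\label{eq:cross}
F(z_j,z_B)\tilde F_j(z_j)\tilde F_B(z_B)=\tilde F(z_j,z_B)F_j(z_j)F_B(z_B)
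\end{equation}
for small real arguments, and hence for all complex arguments.

Fix $\zeta\in\mathbb C$. Since $W_j=\alpha(W_B)$ for some $\alpha$, the function $F(\zeta,\cdot)$ is the Fourier transform of the nonzero finite measure with density $e^{i\zeta\alpha}$ with respect to $\law(W_B)$. It is therefore not identically zero, and neither is $\tilde F(\zeta,\cdot)$. Choose $z_B$ at which these two functions, $F_B$ and $\tilde F_B$ are all nonzero. Then \eqref{eq:cross} shows that $F_j$ and $\tilde F_j$ vanish to the same order at $\zeta$.

By Hadamard's factorization theorem, $\tilde F_j/F_j$ is the exponential of a polynomial of degree at most two. The two signals have the same mean, so this ratio is $e^{-\delta_jz^2/2}$ with $\delta_j=\operatorname{Var}\tilde W_j-\operatorname{Var}W_j$. Near zero it also equals the characteristic function of $\varepsilon_j$ divided by that of $\tilde\varepsilon_j$. Thus, near zero and then everywhere,
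\[
\tilde F(z)=F(z)\exp\Bigl(-\tfrac12\sum_{j\in S}\delta_jz_j^2\Bigr).
\]

\textbf{Step 2 (The Gaussian factor is trivial).}
Suppose that some $\delta_j\ne0$. After exchanging the pairs if necessary, at least as many $\delta_j$ are positive as negative. Then at most $m$ are negative, and some $\delta_j>0$. Choose $A\subset S\setminus\{j\}$ of size $m$ with $\delta_l\ge0$ for $l\in A$. On $A\cup\{j\}$, the vector $\tilde W$ has the law of $W$ plus independent Gaussian coordinates with variances $\delta_l$. Hence $\tilde W_j$ has a density given $\tilde W_A$. This is impossible, because it is a function of $\tilde W_A$. Therefore $W_S$ and $\tilde W_S$ have the same law.

\textbf{Step 3 (From free sets to all units).}
Fix a free set $A$ of size $m$ and let $j\notin A$. By the counting bound, we can choose $m$ further vertices one at a time, each outside $A\cup\{j\}$, the earlier choices, and all their neighbors. They form a set $B$ such that $A\cup B$ and $B\cup\{j\}$ are free. Write $W_B=\alpha(W_A)$ and $W_j=\beta(W_B)$. By Step 2, $\tilde W$ satisfies the same two relations. So $W$ and $\tilde W$ are the same function of $W_A$ and $\tilde W_A$, respectively, and have the same law. Their characteristic function is analytic, hence nonzero on a dense subset of $\R^N$. Dividing by it and using continuity identifies the law of $\varepsilon$.
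\end{proof}

\begin{lemma}\label{lem:cond}
Fix a kernel $Q$. Among triples with $\law(\varepsilon\mid Z,W)=Q(\cdot\mid Z)$ and $\E[e^{|W|}\mid Z]<\infty$ almost surely, the law of $(Z,W+\varepsilon)$ determines that of $(Z,W)$.
\end{lemma}

\begin{proof}
Given $Z=z$, the characteristic function of $Q(\cdot\mid z)$ is nonzero near the origin. So that of $W$ is determined near the origin, and with it all moments of $W$. A law with a finite exponential moment is determined by its moments.
\end{proof}

We will use that almost sure finiteness of a conditional moment is preserved by further conditioning.

\subsection*{Proof of Proposition~\ref{prop:sub}}

\begin{proof}
Lemma~\ref{lem:noise}, applied conditionally on $(D_t,C_t)$, identifies $Q_t$. Lemma~\ref{lem:cond} with $Z=(H_t,D_t)$ identifies the law of $(H_t,D_t,W_t)$. Adding noise from $Q_t$ gives the joint law with $Y_t$.

The triples $(W_t,D_t,X_t)$ and $(U_t,D_t,X_t)$ are functions of each other, and \eqref{eq:D} gives $D_t\indep H_t\mid(U_t,X_t)$. Hence
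\[
R_t=\law(H_t\mid U_t,D_t,X_t)=\ell_t(U_t,X_t).
\]
Under separation, $W_t=g_t(U_t,D_t,C_t)$ is a function of $(R_t,X_t,D_t)$. Conversely, if $W_t$ is such a function, then $U_t=f(\ell_t(U_t,X_t),X_t,D_t)$ for some $f$. By \eqref{eq:equiv} we may replace $D_t$ by a constant, which gives separation.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:one}}

\begin{proof}
Drop the time index and recall that $X=C$. Put $S=(R,X)=\mathsf s(U,X)$ and $\eta_s=\law(U\mid S=s)$, and let $x$ denote the second component of $s$. Since $\law(H\mid U,X,D)=R$,
\begin{equation}\label{eq:facts}
H\indep(U,D)\mid S,\qquad \law(U,D\mid S=s)=\pi(d\mid u,x)\,\eta_s(\mathrm du)\,\lambda(\mathrm dd).
\end{equation}
Given $(D,X)$, the variables $U$ and $W$ determine each other. So (iii) says that $\law(U\mid S,D)$ is uniform on a finite set. Clearly (i) implies (ii). Step 1 shows that (iii) implies (i). Steps 2--5 show that (ii) fails if (iii) fails.

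\textbf{Step 1 (Sufficiency).}
By Proposition~\ref{prop:sub}, (iii) holds in every model with the given observed law. By \eqref{eq:facts}, $\law(U\mid S,D)$ has the same null sets as $\eta_S$. It is thus uniform on the atoms of $\eta_S$ and does not depend on $D$. Hence $U\indep D\mid S$, and $\pi(D\mid U,X)=p(D\mid S)$. The likelihood ratio of the regime in the first period is $\omega_1/\pi$, which gives \eqref{eq:ipw}. Its right side is identified by Proposition~\ref{prop:sub}.

\textbf{Step 2 (A set of exposures on which to relabel).}
Let $\mathcal A$ be a countable algebra generating the Borel sets of $\mathcal D$. For $B\in\mathcal A$ with $0<\lambda(B)<1$, let $\eta_s^B=\law(U\mid S=s,D\in B)$. This measure has the same null sets as $\eta_s$. Suppose that every $\eta^B_S$ is almost surely uniform on a finite set. Then they all coincide, and averaging over $B$ and its complement shows that they equal $\eta_S$. This gives $U\indep D\mid S$, and (iii) holds. So if (iii) fails, we can fix $B$ such that, with positive probability, $\eta_S^B$ is not uniform on a finite set.

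\textbf{Step 3 (Interventions that distinguish confounder values).}
For $B'\in\mathcal A$ disjoint from $B$ with $\lambda(B')>0$, and a box $K\subset\R^N$ with rational corners, define
\[
v(u,x)=\frac1{\lambda(B')}\int_{B'}Q\bigl(K-g(u,d,x)\mid d,x\bigr)\,\lambda(\mathrm dd).
\]
Then $\E v(U,X)$ is the probability that $Y\in K$ when $D$ is drawn from $\lambda(\cdot\mid B')$.

Suppose that all functions in this countable family agree at $(u,x)$ and $(u',x)$. For almost every $d\notin B$, the translates of $Q(\cdot\mid d,x)$ by $g(u,d,x)$ and $g(u',d,x)$ then coincide, so $g(u,d,x)=g(u',d,x)$. By \eqref{eq:equiv}, for $(u,x)$ in a set of full measure we have $u=\mathsf u(g(u,d,x),d,x)$ for almost every $d$. Hence, for almost every $s$, the family separates the points of a set of full $\eta_s$-measure.

\textbf{Step 4 (The relabeling).}
Identify the latent space with a Borel subset of $\R$. Suppose that $\eta_s^B$ is not uniform on a finite set. We construct a map $\tau_s$, invertible up to null sets, whose image measure $\eta'_s$ of $\eta^B_s$ has the same null sets as $\eta_s$ and satisfies, for some $v$,
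\begin{equation}\label{eq:gap}
\int v(u,x)\,\eta'_s(\mathrm du)-\int v(u,x)\,\eta^B_s(\mathrm du)\ne0 .
\end{equation}

If $\eta_s^B$ has a nonzero diffuse part, Step 3 gives a $v$ that is not almost surely constant under that part. Tilt the diffuse part by $e^v$, keeping its total mass. This strictly increases the integral of $v$. Let $\tau_s$ fix the atoms. Elsewhere, let it be the quantile function of the normalized tilted part composed with the distribution function of the normalized original part.

Otherwise $\eta^B_s$ is purely atomic and its masses are not all equal. Let $\tau_s$ exchange the heaviest atom with the heaviest strictly lighter atom, breaking ties by position. Any $v$ that separates these two atoms satisfies \eqref{eq:gap}.

These constructions are Borel in $s$. Since the family is countable, there are a single $v$ and a single sign for which \eqref{eq:gap} has that sign on a set of $s$ with positive probability. Keep $\tau_s$ on this set. For all other $s$, let $\tau_s$ be the identity and $\eta'_s=\eta^B_s$.

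\textbf{Step 5 (A second model).}
Put $\tilde U=\tau_S(U)$ if $D\in B$, and $\tilde U=U$ otherwise. Given $S=s$, the law of $(\tilde U,D)$ has the same null sets as $\eta_s\otimes\lambda$. Because $\eta_s$ is carried by $\{u:\mathsf s(u,x)=s\}$, we have $\mathsf s(\tilde U,X)=S$. It follows that $U$ and $\tilde U$ determine each other given $(D,X)$, and that $D$ has a positive density $\tilde\pi$ given $(\tilde U,X)$. By \eqref{eq:facts}, $\law(H\mid\tilde U,X,D)=R$, which is a function of $(\tilde U,X)$. So $D\indep H\mid(\tilde U,X)$.

Let $\tilde P_1=\law(\tilde U\mid H)$. Express $U$ through $(\tilde U,D,X)$ in $g$ and in the kernels $P_t$ for $t\ge2$, and keep all other mechanisms. The resulting model satisfies Assumptions~\ref{asm:model}--\ref{asm:shared} and has the same observed law. Moreover, $\tilde g=g$ for $d\notin B$. Under the regime $\lambda(\cdot\mid B')$ associated with $v$, the two models' probabilities of $Y\in K$ differ by
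\[
\E v(\tilde U,X)-\E v(U,X)=\E\Bigl[P(D\in B\mid S)\int v(u,X)\,(\eta'_S-\eta^B_S)(\mathrm du)\Bigr]\ne0 .
\]
Thus (ii) fails.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:dyn}}

\begin{proof}
Take two models with the same observed law.

\textbf{Step 1 (The labels do not depend on the current exposure).}
Fix $t$ and drop it from the notation. In the first model, define $\tilde U=\tilde{\mathsf u}(W,D,C)$. By Proposition~\ref{prop:sub}, $(H,\tilde U,D,W)$ has the law that it has in the second model. We claim that $U$ and $\tilde U$ determine each other given $C$. By symmetry, it suffices to show that $\tilde U$ is a function of $(U,C)$.

Under (a), separation holds in both models. So $\tilde U$ is a function of $(R,X)$, and hence equals some $f(U,X)$. By construction it also equals some $f'(U,D,C)$. By \eqref{eq:equiv}, $f(U,X)=f'(U,d_0,C)$ for a constant $d_0$, which proves the claim.

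Under (b), fix an exposure coordinate $j$. Since $2k+m\le N$, there is a set $A$ of $m$ units whose signals do not involve $D_j$ in either model. In the second model, $\tilde U=f(\tilde g_A(\tilde U,D,C),D,C)$ for some $f$. By \eqref{eq:equiv} and the product form of $\lambda$, we may replace $D_j$ by a constant. So $\tilde U$ is a function of $(W_A,D_{-j},C)$, and therefore of $(U,D_{-j},C)$. This holds for every $j$. Regard $\tilde U$ as a $[0,1]$-valued function of $(U,C,D)$, using a Borel embedding. Under $\law(U,C)\otimes\lambda$, integrating out each coordinate of $D$ in turn leaves it unchanged almost surely. The claim follows.

\textbf{Step 2 (Common labels).}
Write $U_t=\tau_t(\tilde U_t,C_t)$ for the map found in Step 1. In the second model, \emph{define} $U_t=\tau_t(\tilde U_t,C_t)$. For each $t$, the law of $(H_t,U_t,D_t,W_t)$ is now the same in both models. In the second model, $(U_t,X_t)$ and $(\tilde U_t,X_t)$ determine each other, so almost surely
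\begin{equation}\label{eq:common}
\begin{gathered}
W_t=g_t(U_t,D_t,C_t),\qquad U_t=\mathsf u_t(W_t,D_t,C_t),\\
\tilde\pi_t(D_t\mid\tilde U_t,X_t)=\pi_t(D_t\mid U_t,X_t).
\end{gathered}
\end{equation}

\textbf{Step 3 (Backward induction).}
In each model, let $P^{(t)}$ be the law of all variables when $D_t,\dots,D_T$ are drawn independently from $\lambda$ and earlier exposures follow \eqref{eq:D}. Then $P^{(T+1)}$ is the observational law, and
\[
\frac{\mathrm dP^{(t)}}{\mathrm dP^{(t+1)}}=\frac1{\pi_t(D_t\mid U_t,X_t)}
\]
in both models. All these laws have the same null sets within each model, so \eqref{eq:common} holds under each of them. We show that the $P^{(t)}$-law of $(H_t,U_{t:T},D_{t:T})$ is the same in both models. For $t=T+1$, this is equality of the observed laws.

Suppose that it holds for $t+1$, and work under $P^{(t+1)}$. Put $Z=(H_t,D_t,U_{t+1:T},D_{t+1:T})$. By hypothesis, $(Z,Y_t)$ has the same law in both models. Later exposures are randomized, and by \eqref{eq:U} later confounders are generated without reference to $Y_t$. The relabelings in Step 2 do not involve $Y_t$ either, because each $C_s$ is a function of $(H_1,D_{1:s-1})$. Therefore
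\[
\law(\varepsilon_t\mid Z,W_t)=Q_t(\cdot\mid D_t,C_t)
\]
in both models. The triple $(W_t,D_t,C_t)$ has its observational law, so the moment condition of Lemma~\ref{lem:cond} holds. That lemma shows that $(Z,W_t)$ has the same law in both models. By \eqref{eq:common}, so does $(H_t,U_{t:T},D_{t:T})$. Weighting by $1/\pi_t(D_t\mid U_t,X_t)$ completes the induction.

\textbf{Step 4 (Arbitrary regimes).}
Under $P^{(1)}$, the law of $(H_1,U_{1:T},D_{1:T})$ is the same in both models. Given these variables, the outcomes are independent over time and follow \eqref{eq:Y} with the same $g_t$ and $Q_t$. So the $P^{(1)}$-law of $H_{T+1}$ is the same. Finally, $P_\omega$ has density $\prod_t\omega_t(D_t\mid H_t)$ with respect to this law.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:est}}

\begin{proof}
Let $\|\cdot\|$ be the $L^2$ norm, and suppress the arguments $(D,X)$ of $G$ and $\hat G$.

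\textbf{Step 1 (First regression).}
Assumption~\ref{asm:model} gives $\E[Z\mid U,Y_J,D,X]=r$. Hence $\E[Z\mid Y_J,D,X]=\E[r\mid Y_J,D,X]$. By orthogonality, $e^2:=\|\hat r-r\|^2=e_1^2+\delta^2$.

\textbf{Step 2 (Second regression).}
Since $\E[\varepsilon_i\mid U,Y_J,D,X]=0$, each $F\in\{G,\hat G\}$ satisfies
\[
\|Y_i-F(\hat r)\|^2=\|\varepsilon_i\|^2+\|F(\hat r)-G(r)\|^2 .
\]
Thus $\|\hat G(\hat r)-G(r)\|^2\le e_2^2+L^2e^2$, and $\|\hat G(r)-G(r)\|\le e_2+2Le$. By Jensen's inequality and $\omega\le\kappa\pi$,
\[
\Bigl|\E\int\hat G(r,d,X)\,\omega(d\mid X)\,\lambda(\mathrm dd)-\theta\Bigr|\le\sqrt\kappa\,(e_2+2Le).
\]
Replacing $r$ by $\hat r$ changes the integral's expectation by at most $Le$. This proves the first claim.

\textbf{Step 3 (Many units).}
Take a grid in $[0,1]^M$ with $O(n^{M/2})$ points and covering radius $n^{-1/2}$. Let $u^*$ be a grid point nearest to $U$, so that $|g_J(u^*)-g_J(U)|\le c_2$. Let $\hat U$ minimize $|Y_J-g_J(u)|$ over the grid, and put $V=g_J(\hat U)-g_J(u^*)$. Comparing the criterion at $\hat U$ and at $u^*$ gives
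\[
|V|^2\le2\langle Y_J-g_J(u^*),V\rangle\le2|V|(c_2+\zeta),
\]
where $\zeta$ is the largest absolute projection of $\varepsilon_J$ on the directions $g_J(u)-g_J(u^*)$, over grid points $u\ne u^*$. These directions are fixed given $(U,D,X)$, so the sub-Gaussian maximal inequality gives $\E\zeta^2=O(\log n)$. Since $|V|\ge c_1\sqrt n\,|\hat U-u^*|$, we obtain $\E|\hat U-U|^2=O(\log n/n)$. Finally, $r(\hat U,X)$ is a function of $(Y_J,D,X)$, so $\delta\le\|r(\hat U,X)-r(U,X)\|=O(\sqrt{\log n/n})$.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:prim}}

\begin{proof}
Let $V=(H_1,U_{1:t-1},D_{1:t-1})$, let $\nu_c=\law(V\mid C_t=c)$, and let $q$ be the density of $w_t$. Given $(U_t,C_t)=(u,c)$, the law of $V$ is
\[
\nu_{c,u}(\mathrm dv)\propto q(u-a_t(v))\,\nu_c(\mathrm dv).
\]
Because $X_s=C_s$, outcomes affect nothing else. So $\ell_t(u,c)$ is obtained by drawing $V$ from $\nu_{c,u}$ and adding independent noise to the signals $W_{1:t-1}$.

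Fix $c$ outside a null set, and suppose that $\ell_t(u,c)=\ell_t(u',c)$. Apply Lemma~\ref{lem:cond} to the stacked signals with $Z=(H_1,D_{1:t-1})$. Its moment condition holds under $\nu_c$ by Assumption~\ref{asm:shared}(c) and H\"older's inequality. It holds under $\nu_{c,u}$ and $\nu_{c,u'}$ because $q$ is bounded and positive. Since $U_s=\mathsf u_s(W_s,D_s,C_s)$, the lemma gives $\nu_{c,u}=\nu_{c,u'}$. Hence, for a constant $b>0$,
\[
q(u-a)=b\,q(u'-a)\quad\text{for $\law(a_t\mid C_t=c)$-almost every $a$.}
\]
In case (a), this holds for all $a$ by continuity, and integration gives $b=1$. A probability density cannot have a nonzero period, so $u=u'$. In case (b), with $\Sigma=\operatorname{Cov}(w_t)$, it says that $(u-u')^\top\Sigma^{-1}a_t$ is almost surely constant. Again $u=u'$.

Thus $(u,c)\mapsto(\ell_t(u,c),c)$ is injective once a null set of $c$ is removed. An injective Borel map between standard Borel spaces has a Borel inverse on its image, so the past separates $U_t$.
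\end{proof}

\end{document}
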